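\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}

\title{Rainbow clique subdivisions without expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jiang, Methuku and Yepremyan that
$ne^{O(\sqrt{\log n})}$ edges force a rainbow subdivision of $K_t$, with paths
of length at most $1300\log^2 n$, in any properly edge-coloured $n$-vertex graph.
The proof shows that $O(t^6n\log^3 n)$ edges are enough, and that all the paths
can be given the same length $2\lceil\log n\rceil$. In place of expanders, it
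uses the Cauchy--Schwarz inequality and a union bound for a random closed walk.
\end{abstract}

\section{Introduction}

An edge-colouring of a graph is \emph{proper} if edges with a common endpoint
get different colours, and a subgraph is \emph{rainbow} if all of its edges get
different colours. Given a family of graphs $\mathcal H$, the \emph{rainbow
Tur\'an number} $\ex^*(n,\mathcal H)$ is the largest size of an $n$-vertex graph
that admits a proper edge-colouring in which no copy of a member of $\mathcal H$
is rainbow. Its study goes back to Keevash, Mubayi, Sudakov and
Verstra\"ete~\cite{KMSV}. For the family $\mathcal C$ of all cycles, they used
the hypercube to show that $\ex^*(n,\mathcal C)=\Omega(n\log n)$. Das, Lee and
Sudakov~\cite{DLS} proved an upper bound of $ne^{(\log n)^{1/2+o(1)}}$, and
Janzer~\cite{J} lowered it to $O(n\log^4 n)$ by counting closed walks. After
further progress in~\cite{T,JS,KLLT}, Alon, Buci\'c, Sauermann, Zakharov and
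Zamir~\cite{ABSZZ} reached $O(n\log n\log\log n)$. Lin~\cite{L} recently found a
short proof of this last bound.

A cycle is a subdivision of $K_3$, and Mader~\cite{M} showed that a large
enough constant average degree forces a subdivision of $K_t$. Jiang, Methuku and
Yepremyan proved the following rainbow counterpart.

\begin{theorem}[Jiang, Methuku, Yepremyan~\cite{JMY}]\label{thm:JMY}
Let $t\ge 2$ be an integer. There is $c=c(t)>0$ such that, for all $n\ge t$, any
properly edge-coloured $n$-vertex graph with at least $ne^{c\sqrt{\log n}}$
edges has a rainbow subdivision of $K_t$ whose $\binom t2$ paths each have length
at most $1300\log^2 n$.
\end{theorem}

Their proof covers the graph by expanders and runs a density increment argument.
The required average degree has since been reduced to $(\log n)^{53}$ by Jiang,
Letzter, Methuku and Yepremyan~\cite{JLMY}, to $(\log n)^{6+o(1)}$ by
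Tomon~\cite{T}, to $(\log n)^{2+o(1)}$ by Wang~\cite{W}, and to
$(\log n)^{1+o(1)}$ by Kuang and Wang~\cite{KW}. All of these proofs pass to an
expander. The first then needs a regularisation step and a bound on the mixing
time, while the other three follow the growth of the set of vertices reachable
with a random set of colours. We show that none of this is needed for
Theorem~\ref{thm:JMY}, by giving a direct proof of a stronger statement.

\begin{theorem}\label{thm:main}
Let $t,k\ge 2$ be integers. Any properly edge-coloured $n$-vertex graph with at
least $8t^6k^3n^{1+1/k}$ edges has a rainbow subdivision of $K_t$ whose
$\binom t2$ paths each have length exactly $2k-2$.
\end{theorem}

For $k=\lceil\log n\rceil+1$ this asks for $O(t^6n\log^3 n)$ edges and gives paths
of length $2\lceil\log n\rceil$. The number of edges is larger than
in~\cite{W,KW}, but the paths are shorter than the $O(\log n\log\log n)$
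obtained there.

\subsection*{An overview of the proof}

We take a random closed walk $(v_i)_{i\in\mathbb Z_{2k}}$ and show that knowing
$k$ consecutive steps does not let one guess the next step
(Lemma~\ref{lem:guess}). In particular, the walk is usually a rainbow cycle.
Moreover, every other step is guessed, forwards or backwards, from $k$ steps that
include $v_{-1}v_0v_1$. So the long arc from $v_1$ to $v_{-1}$ usually avoids a
small set of vertices and colours, \emph{even if that set is chosen after seeing
$v_{-1}$ and $v_1$}. Hence, for most outcomes, no small set blocks all rainbow
paths of length $2k-2$ between these two vertices (Lemma~\ref{lem:linked}).
Finally, the two halves of the walk are independent given $v_0$ and $v_k$.
Sampling $t$ halves instead of two gives $t$ branch vertices, which we join
greedily.

Applying Cauchy--Schwarz to closed walks in this way is Janzer's idea~\cite{J},
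and Lemma~\ref{lem:guess} is a variant of his counting lemma. Weighting by
degrees comes from~\cite{JLMY,JS,KLLT}; Liu and Yang~\cite{LY} prove closely
related weighted estimates. The closest earlier argument for subdivisions is that
of~\cite{JLMY}, which also finds a clique of well-connected pairs and joins them
greedily. The pairs there are opposite vertices of a closed walk, and expansion
is what produces the clique. Our contribution is to use vertices at distance two,
together with a blocking set that depends on them. The clique then comes from
the sampling above, which is in the spirit of dependent random
choice~\cite{FS}.

\subsection*{Notation and Standard Tools}

We write $d(v)$ for the degree of a vertex $v$. The length of a walk is its
number of edges. A path \emph{avoids} a set $F$ of vertices and colours if $F$
contains none of its internal vertices and none of its colours. Logarithms are
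natural; Theorem~\ref{thm:JMY} in this base implies the same statement in
base~$2$. We use only the spectral theorem for real symmetric matrices and the
inequalities of Cauchy--Schwarz and H\"older.

\section{Random closed walks}\label{sec:walks}

In this section $k\ge 2$ is an integer and $G$ is a properly edge-coloured
$n$-vertex graph with minimum degree at least $\delta>0$. Define a symmetric
matrix $M$, indexed by $V(G)$, by setting $M(u,v)=1/\sqrt{d(u)d(v)}$ if $uv$ is
an edge and $M(u,v)=0$ otherwise. For every vertex $z$,
\begin{equation}\label{eq:row}
\sum_a M(a,z)^2=\frac1{d(z)}\sum_{a:\,az\in E(G)}\frac1{d(a)}\le\frac1\delta .
\end{equation}
The \emph{weight} $w(P)$ of a walk $P=u_0\dots u_j$ is
$\prod_{i=1}^jM(u_{i-1},u_i)$. Thus $M^j(a,b)$ is the total weight of the walks
of length $j$ from $a$ to $b$, and the total weight of the closed walks of length
$2j$ is
\[
T_j:=\tr(M^{2j})=\sum_{a,b}M^j(a,b)^2 .
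\]
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $M$. One of them is $1$,
with eigenvector $(\sqrt{d(v)})_v$, so $T_k=\sum_i\lambda_i^{2k}\ge1$.
H\"older's inequality now gives
\begin{equation}\label{eq:ratio}
T_{k-1}=\sum_{i=1}^n\lambda_i^{2k-2}\le n^{1/k}\,T_k^{1-1/k}\le n^{1/k}\,T_k .
\end{equation}

\begin{definition}
Let $W=(v_i)_{i\in\mathbb Z_{2k}}$ be a random closed walk of length $2k$ in $G$,
each such walk being chosen with probability equal to its weight divided by
$T_k$. For $j\in\mathbb Z_{2k}$, let $P_j=v_{j-k-1}\dots v_{j-1}$ be the walk of
length $k$ that precedes $v_j$. Say that \emph{step $j$ meets} a set $F$ of
vertices and colours if $F$ contains $v_j$ or the colour of $v_{j-1}v_j$.
\end{definition}

The distribution of $W$ is unchanged by rotating the indices, and by the
reflection $i\mapsto-i$.

\begin{lemma}\label{lem:guess}
Assign to each walk $P$ of length $k$ a set $F(P)$ of at most $s$ vertices and
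colours. Then, for each $j$, the probability that step $j$ meets $F(P_j)$ is at
most $\sqrt{sn^{1/k}/\delta}$.
\end{lemma}

\begin{proof}
For a walk $P$ of length $k$ from $b$ to $a$, let $S(P)$ consist of the
neighbours $z$ of $a$ such that $F(P)$ contains $z$ or the colour of $az$. The
colouring is proper, so $|S(P)|\le s$. Starting from $v_{j-k-1}$, the walk $W$
consists of $P_j$, one edge, and a walk of length $k-1$ back to the start. Hence
the probability in question equals
\[
q=\frac1{T_k}\sum_{a,b}\ \sum_{P:\,b\to a}w(P)\sum_{z\in S(P)}M(a,z)M^{k-1}(z,b).
\]
By Cauchy--Schwarz, the innermost sum is at most $\sqrt s\,R(a,b)$, where
\[
R(a,b)=\Big(\sum_{z\in V(G)}M(a,z)^2M^{k-1}(z,b)^2\Big)^{1/2}.
\]
This bound does not depend on $P$, and $\sum_{a,b}R(a,b)^2\le T_{k-1}/\delta$
by~\eqref{eq:row}. Summing over $P$, and then using Cauchy--Schwarz again
and~\eqref{eq:ratio}, we get
\[
q\le\frac{\sqrt s}{T_k}\sum_{a,b}M^k(b,a)R(a,b)
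\le\frac{\sqrt s}{T_k}\cdot\sqrt{T_k}\cdot\sqrt{\frac{T_{k-1}}{\delta}}
\le\sqrt{\frac{sn^{1/k}}{\delta}}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Call two vertices $x,y$ \emph{$s$-linked} if $x\ne y$ and, for every set $F$ of at
most $s$ vertices and colours, some rainbow $x,y$-path of length $2k-2$
avoids~$F$.

\begin{lemma}\label{lem:linked}
In the setting of Section~\ref{sec:walks}, let $s\ge 2k+1$ and
$p=\sqrt{sn^{1/k}/\delta}$. The probability that $v_{-1}$ and $v_1$ are not
$s$-linked is at most $4kp$.
\end{lemma}

\begin{proof}
For each pair of distinct vertices $x,y$ that are not $s$-linked, fix a set
$B(x,y)=B(y,x)$ of at most $s$ vertices and colours that no rainbow $x,y$-path of
length $2k-2$ avoids. In all other cases put $B(x,y)=\emptyset$. Write
$B=B(v_{-1},v_1)$ and consider the following events.
\begin{enumerate}
\item[(i)] $W$ repeats a vertex or a colour.
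\item[(ii)] Step $j$ meets $B$ for some $2\le j\le k$.
\item[(iii)] Event (ii) holds for the reflected walk $(v_{-i})_{i\in\mathbb Z_{2k}}$.
\end{enumerate}
If none of them occurs, then $v_1v_2\dots v_{2k-1}$ is a rainbow path of length
$2k-2$ from $v_1$ to $v_{-1}$ that avoids $B$: its half $v_1\dots v_k$ is covered
by~(ii) and its half $v_{-1}\dots v_{-k}$ by~(iii). By the choice of $B$, the
vertices $v_{-1}$ and $v_1$ are then $s$-linked.

Of any two distinct positions in $\mathbb Z_{2k}$, one comes at most $k$ places
after the other. So if (i) occurs, then some step $j$ meets the set of vertices
and colours of $P_j$. This set has size at most $2k+1\le s$, so
Lemma~\ref{lem:guess} shows that (i) has probability at most $2kp$.

For each fixed $2\le j\le k$, the walk $P_j=v_{j-k-1}\dots v_{j-1}$ includes both
$v_{-1}$ and $v_1$, so $B$ is a function of $P_j$. By Lemma~\ref{lem:guess},
step $j$ meets $B$ with probability at most $p$. Hence (ii) has probability at
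most $kp$, and by symmetry so does~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $s=2t^2k$ and $\delta=s^3n^{1/k}$, so that the given graph has at least
$\delta n$ edges. Repeatedly deleting vertices of degree less than $\delta$ leaves
a non-empty subgraph $G$ of minimum degree at least $\delta$. As $G$ has at most
$n$ vertices, Lemma~\ref{lem:linked} applies to it with $p\le 1/s$.

Choose an ordered pair $(a,b)$ of vertices of $G$ with probability
$M^k(a,b)^2/T_k$. Given $(a,b)$, choose $t$ independent walks $Q_1,\dots,Q_t$ of
length $k$ from $a$ to $b$, each equal to a given walk $Q$ with probability
$w(Q)/M^k(a,b)$. Let $x_i$ be the vertex that follows $a$ on $Q_i$.

For $i\ne j$, and any walks $Q,Q'$ of length $k$ with the same first vertex and
the same last vertex, we have $(Q_i,Q_j)=(Q,Q')$ with probability
$w(Q)w(Q')/T_k$. So $Q_i$ followed by the reverse of $Q_j$ is distributed as $W$,
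and $(x_i,x_j)$ is distributed as $(v_1,v_{-1})$. Since $\binom t2\cdot 4k/s<1$,
Lemma~\ref{lem:linked} gives an outcome in which $x_1,\dots,x_t$ are pairwise
$s$-linked, and in particular distinct.

Now go through the pairs $i<j$ one at a time. Join $x_i$ to $x_j$ by a rainbow
path of length $2k-2$ that avoids $x_1,\dots,x_t$ and all vertices and colours of
the earlier paths. This is possible because there are at most
$t+\binom t2\cdot4k\le s$ vertices and colours to avoid. The union of these paths
is the required subdivision.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:JMY}]
Let $c=3+2\log(200t^6)$ and $k=\lceil\log n\rceil+1$. As $n\ge2$, we have
$\log n>1/2$ and $k\ge2$. Also $n^{1/k}\le e$ and
$k\le\log n+2\le 2e^{\sqrt{\log n}}$, so
\[
8t^6k^3n^{1/k}\le 200t^6e^{3\sqrt{\log n}}\le e^{c\sqrt{\log n}}.
\]
Theorem~\ref{thm:main} therefore gives a rainbow subdivision of $K_t$ whose paths
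have length $2\lceil\log n\rceil\le4\log n\le1300\log^2n$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} also applies when $k$ is fixed and $t$ is a power of $n$.
Let $0<\alpha<1/2$ and let $\ell$ be odd. Tomon~\cite{T} proved that if
$\ell\ge\frac{C}{\alpha}\log\frac1\alpha$ for a suitable constant $C$, and $n$ is
large, then $n^{1+\alpha}$ edges force a rainbow subdivision of $K_t$ with
$t=n^{\Omega(\alpha)}$ and exactly $\ell$ internal vertices on each path. He
suggested, in the uncoloured setting, that the factor $\log\frac1\alpha$ is
unnecessary. This is true even in the rainbow setting: for odd
$\ell\ge4/\alpha$, apply Theorem~\ref{thm:main} with $k=(\ell+3)/2$ and
$t=\lfloor n^{\alpha/12}/\sqrt{2k}\rfloor$.

Expanders still give two things that our argument does not. They yield a subgraph
in which any $t$ vertices can serve as branch vertices~\cite{JMY,W}, and they give
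the nearly optimal number of edges~\cite{KW}. It would be interesting to combine
the latter with the control on path lengths obtained here.

\begin{question}
Fix $t\ge3$. Do $n(\log n)^{1+o(1)}$ edges in a properly edge-coloured $n$-vertex
graph force a rainbow subdivision of $K_t$ whose paths all have the same length
$O(\log n)$?
\end{question}

\end{document}
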